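\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\TD{{\mathrm{TD}}}
\newcommand{\cF}{\mathcal{F}}

\title{Teaching dimension and critical sets for Latin squares, frequency squares and Latin rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hatami and Qian proved that a critical set in a large Latin square of order $n$ has at least $n^2/10^4$ entries, and Bean recently obtained the optimal bound $\lfloor n^2/4\rfloor$ by a parity argument. We show that as many entries are needed to determine much less than a Latin square. For frequency squares, in which symbols repeat with prescribed frequencies, we prove a lower bound of $u(n-u)$ whenever $u$ is a sum of some of the frequencies. This gives the exact size of the smallest critical set when some of the frequencies add up to $\lfloor n/2\rfloor$, when all of them are equal, and when one of them is at least $n/2$. For every type it gives the size up to a factor of $9/8$.

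We also prove the bound $\lfloor n^2/4\rfloor$ for all $a\times b$ Latin rectangles on $n$ symbols with $a,b\ge n/2$. The parity statement is false in both settings, and we replace it by a rank argument. For Latin squares, this argument strengthens Bean's congruence to a family of identities over the integers.
\end{abstract}

\section{Introduction}

\paragraph*{Latin squares and critical sets:}
Write $[n]=\{1,\ldots,n\}$. An $n\times n$ array is a \emph{Latin square} if each of its rows and columns is a permutation of $[n]$. Given a class of arrays and a member $L$ of it, a \emph{teaching set} for $L$ is a set $P$ of entries of $L$ that is contained in no other member. A \emph{critical set} is a teaching set that is minimal under inclusion. The least size of a teaching set, taken over all members, is the \emph{minimum teaching dimension} $\TD_{\min}$ of the class. We call the cells outside $P$ \emph{empty}, and the members containing $P$ its \emph{completions}.

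The cyclic Latin square has a critical set of size $\lfloor n^2/4\rfloor$, by work of Curran and van Rees~\cite{CvR} and of Cooper, Donovan and Seberry~\cite{CDS}. Nelder, Mahmoodian, and Bate and van Rees conjectured that no Latin square has a smaller one (see~\cite{HQ} for the history). Cavenagh~\cite{Cav07} found a superlinear lower bound, and Cavenagh and Ramadurai~\cite{CR} raised it to $\Omega(n^{3/2})$. Hatami and Qian~\cite{HQ} reached the right order, with the bound $10^{-4}n^2$ for large $n$. The conjecture was settled in October 2026.

\begin{theorem}[Bean~\cite{Bean}]
\label{thm:bean}
A partial Latin square of order $n$ with fewer than $\lfloor n^2/4\rfloor$ entries has an even number of completions. Hence the minimum teaching dimension of the Latin squares of order $n$ is $\lfloor n^2/4\rfloor$.
\end{theorem}

The number $\lfloor n^2/4\rfloor$ cannot be increased. We strengthen the lower bound by weakening what the entries are required to determine. First we allow symbols to be merged, and then we allow rows and columns to be discarded.

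\paragraph*{Frequency squares:}
Let $\lambda=(\lambda_1,\ldots,\lambda_m)$ be positive integers with sum $n$. A \emph{frequency square} of type $\lambda$ is an $n\times n$ array in which each symbol $s\in[m]$ appears $\lambda_s$ times in every row and in every column. Denote the class of these arrays by $\cF_\lambda$. They are the arrays obtained from Latin squares by merging symbols, and the Latin squares themselves have type $(1,\ldots,1)$. See Figure~\ref{fig:ex} for an example.

\begin{figure}[h]
\caption{A critical set of size $6$ for a frequency square of type $(2,1,2)$.}
\label{fig:ex}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & &\phantom{1}&1&1\\ \hline
 & & & &1\\ \hline
 & & & & \\ \hline
3& & & & \\ \hline
3&3& & & \\ \hline
\end{tabular}
\quad
\begin{tabular}{|c|c|c|c|c|}
\hline
2&3&3&1&1\\ \hline
1&2&3&3&1\\ \hline
1&1&2&3&3\\ \hline
3&1&1&2&3\\ \hline
3&3&1&1&2\\ \hline
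\end{tabular}
\end{center}
\end{figure}

Critical sets of frequency squares were introduced by Fitina, Seberry and Sarvate~\cite{FSS}, who studied the types $(1,n-1)$, $(1,1,n-2)$ and $(2,\ldots,2)$. Cavenagh~\cite{Cav13} proved that $\TD_{\min}(\cF_\lambda)=n^2/4$ for $\lambda=(n/2,n/2)$. Our main result contains both this lower bound and the one in Theorem~\ref{thm:bean}.

\begin{theorem}
\label{thm:main}
Let $A\subseteq[m]$ and $u=\sum_{s\in A}\lambda_s$. Every teaching set for a frequency square of type $\lambda$ has at least $u(n-u)$ entries.
\end{theorem}

The next theorem shows that this bound, with the best choice of $A$, is often exact and is never far off.

\begin{theorem}
\label{thm:exact}
Let $\lambda=(\lambda_1,\ldots,\lambda_m)$ have sum $n$.
\begin{enumerate}
\item[(i)] If some of the $\lambda_s$ add up to $\lfloor n/2\rfloor$, then $\TD_{\min}(\cF_\lambda)=\lfloor n^2/4\rfloor$.
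\item[(ii)] If every $\lambda_s$ equals $g$, then $\TD_{\min}(\cF_\lambda)=g^2\lfloor m^2/4\rfloor$.
\item[(iii)] If $\lambda_1\ge n/2$, then $\TD_{\min}(\cF_\lambda)=\lambda_1(n-\lambda_1)$.
\item[(iv)] If every $\lambda_s$ is at most $n/2$, then $2n^2/9\le\TD_{\min}(\cF_\lambda)\le\lfloor n^2/4\rfloor$.
\end{enumerate}
\end{theorem}

In particular, merging up to half of the symbols of a Latin square, in any way, does not lower the minimum teaching dimension by a single entry.

\paragraph*{Latin rectangles:}
An $a\times b$ \emph{Latin rectangle on $n$ symbols} is an $a\times b$ array with entries in $[n]$ and no repetition in any row or column. For $b=n$, Mahmoodian, Naserasr and Zaker~\cite{MNZ} showed that the smallest teaching set has size $a(n-a)$ when $n\ge a^2$. Mahmoodian and van Rees~\cite{MvR} found the value $a(n-a)+\lfloor (a-1)^2/4\rfloor$ for the back circulant rectangle when $4a\le 3n$. For $a=b$, the cases $n=2a-1$ and $n=2a-2$ are treated by M\'esz\'aros~\cite{Mes}, who lists the values for $a\le n<2a-1$ as unknown in general.

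\begin{theorem}
\label{thm:rect}
Let $a,b\le n$ and $n-b\le k\le\min\{a,b\}$. Every teaching set for an $a\times b$ Latin rectangle on $n$ symbols has at least $k(n-k)$ entries. In particular, if $a,b\ge n/2$, then it has at least $\lfloor n^2/4\rfloor$ entries.
\end{theorem}

The threshold $n/2$ cannot be lowered, since a square array of smaller side has fewer than $\lfloor n^2/4\rfloor$ cells. Every $a\times n$ Latin rectangle on $n$ symbols extends to a Latin square~\cite{Hall}, so the case $b=n$ can be restated as follows.

\begin{corollary}
\label{cor:half}
Let $R$ be a set of at least $n/2$ rows of a Latin square of order $n$, and let $P$ be a set of entries in these rows. If all Latin squares containing $P$ agree on $R$, then $|P|\ge\lfloor n^2/4\rfloor$.
\end{corollary}

\paragraph*{Parity and signs:}
Theorems~\ref{thm:main} and~\ref{thm:rect} have no parity form like Theorem~\ref{thm:bean}. A single entry of a frequency square of type $(2,2)$ has $45$ completions. Three entries in one row of a $2\times4$ Latin rectangle on four symbols have $9$ completions. In both examples our lower bound is $4$.

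Instead of counting completions, we turn a teaching set into a linearly independent family of tensors, and bound the dimension of their span. For Latin squares this also refines Theorem~\ref{thm:bean}. Let $\varepsilon(L)$ be the product of the signs of the rows of $L$; signs of this kind were used by Alon and Tarsi~\cite{AT}. Let $\sigma_s(L)$ be the sign of the permutation that sends $i$ to the column containing $s$ in row $i$.

\begin{theorem}
\label{thm:sign}
Let $B\subseteq[n]$, and let $P$ be a partial Latin square of order $n$ with fewer than $|B|(n-|B|)$ entries. Then
\begin{equation}
\label{eq:sign}
\sum_{L\supseteq P}\ \varepsilon(L)\prod_{s\in B}\sigma_s(L)=0 .
\end{equation}
Consequently, if $n\not\equiv2\pmod 4$, then a completable partial Latin square with fewer than $\lfloor n^2/4\rfloor$ entries has at least four completions.
\end{theorem}

\section{Proof of Main Theorems}

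We prove Theorem~\ref{thm:main} first, then give the constructions for Theorem~\ref{thm:exact}, and finally adapt the first proof to obtain Theorems~\ref{thm:rect} and~\ref{thm:sign}.

\subsection{The lower bound for frequency squares, Theorem~\ref{thm:main}}

Let $e_1,e_2,\ldots$ be the standard basis vectors. We view $K^b\otimes K^n$ as the space of $b\times n$ matrices over a field $K$, so that the $(i,j)$ coordinate of $x\otimes y$ is $x(i)y(j)$. All our lower bounds come from the following dimension count. When $W=K^n$, it is the familiar upper bound on the rank of a bipartite rigidity matrix; see Kalai, Nevo and Novik~\cite{KNN}.

\begin{lemma}
\label{lem:dim}
Let $b\le n$ and $n-b\le k\le b$, and let $W$ be a $b$-dimensional subspace of $K^n$. Fix $x_1,\ldots,x_k\in K^b$ and $y_1,\ldots,y_{n-k}\in W$. The tensors
$$z\otimes y_t\quad (z\in K^b,\ 1\le t\le n-k)\qquad\mbox{and}\qquad x_t\otimes w\quad(w\in W,\ 1\le t\le k)$$
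span a space of dimension at most $bn-k(n-k)$.
\end{lemma}

\begin{proof}
Choose a $k$-dimensional subspace $X\subseteq K^b$ containing all the $x_t$, and an $(n-k)$-dimensional subspace $Y\subseteq W$ containing all the $y_t$. The tensors lie in $K^b\otimes Y+X\otimes W$. The two summands have dimensions $b(n-k)$ and $kb$, and both contain $X\otimes Y$, which has dimension $k(n-k)$.
\end{proof}

To apply the lemma we attach one tensor to each empty cell. The shape of the tensor enforces the frequency condition in one direction, and the degrees of its indeterminates record the condition in the other direction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ be a teaching set for $F\in\cF_\lambda$, let $E$ be the set of empty cells, and put $B=[m]\setminus A$. For every symbol $s$, row $i$ and column $j$, define
$$J(i,s)=\{j' : (i,j')\in E,\ F(i,j')=s\},\qquad I(j,s)=\{i' : (i',j)\in E,\ F(i',j)=s\}.$$
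These sets have size at most $\lambda_s$. A filling of $E$ is a completion of $P$ exactly when, for all $s$, $i$ and $j$, it uses $s$ exactly $|J(i,s)|$ times in row $i$ and $|I(j,s)|$ times in column $j$.

Introduce vectors $y_{s,t}$ for $s\in A$ and $x_{s,t}$ for $s\in B$, where $1\le t\le\lambda_s$. Each has $n$ coordinates, and all the coordinates are distinct indeterminates. Let $K$ be the field of rational functions in them over $\mathbb{Q}$. There are $u$ vectors $y_{s,t}$ and $n-u$ vectors $x_{s,t}$. Consider the tensors
\begin{equation}
\label{eq:tensors}
\begin{array}{ll}
e_i\otimes y_{s,t}, & s\in A,\ i\in[n],\ 1\le t\le |J(i,s)|,\\[3pt]
x_{s,t}\otimes e_j, & s\in B,\ j\in[n],\ 1\le t\le |I(j,s)|.
\end{array}
\end{equation}
There are $|E|$ of them. Let $M$ be the square matrix whose rows are these tensors, restricted to the coordinates in $E$. We claim that $\det M\ne0$.

A nonzero term in the expansion of $\det M$ corresponds to a bijection $\varphi$ from the tensors~\eqref{eq:tensors} to $E$ that sends each $e_i\otimes y_{s,t}$ to a cell of row $i$, and each $x_{s,t}\otimes e_j$ to a cell of column $j$. Write in each cell of $E$ the symbol $s$ of the tensor sent to it, and call this filling $F_\varphi$. By construction, the symbols of $A$ have the right counts in all rows of $F_\varphi$, and the symbols of $B$ have the right counts in all columns.

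The remaining counts can be read from the monomial of the term. For $s\in A$, its total degree in $y_{s,1}(j),\ldots,y_{s,\lambda_s}(j)$ is the number of times that $F_\varphi$ uses $s$ in column $j$. For $s\in B$, its total degree in $x_{s,1}(i),\ldots,x_{s,\lambda_s}(i)$ is the number of times that $F_\varphi$ uses $s$ in row $i$. Let $\Delta$ be the multihomogeneous component of $\det M$ in which these degrees are $|I(j,s)|$ and $|J(i,s)|$ respectively. Then
\begin{equation}
\label{eq:component}
\Delta\mbox{ is the sum of the terms for which $F_\varphi$ is a completion of $P$.}
\end{equation}

The only completion is $F$. Moreover $F_\varphi=F$ on $E$ if and only if the following two conditions hold: for $s\in A$, the tensors $e_i\otimes y_{s,t}$ are sent in some order to the cells $\{i\}\times J(i,s)$; and for $s\in B$, the tensors $x_{s,t}\otimes e_j$ are sent in some order to the cells $I(j,s)\times\{j\}$. Summing over these orders gives
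$$\Delta=\pm\prod_{s\in A}\prod_{i=1}^n\det\big(y_{s,t}(j)\big)_{t\le|J(i,s)|,\ j\in J(i,s)}\ \prod_{s\in B}\prod_{j=1}^n\det\big(x_{s,t}(i)\big)_{t\le|I(j,s)|,\ i\in I(j,s)},$$
where an empty determinant is $1$. Each factor is the determinant of a matrix of distinct indeterminates, so $\Delta\neq0$. This proves the claim.

It follows that the $n^2-|P|$ tensors~\eqref{eq:tensors} are linearly independent. Lemma~\ref{lem:dim}, with $b=n$, $W=K^n$ and $k=n-u$, now gives $n^2-|P|\le n^2-u(n-u)$.
\end{proof}

\subsection{Matching constructions, Theorem~\ref{thm:exact}}

Uniqueness in our constructions follows from a standard weighting argument for $(0,1)$-matrices with given line sums.

\begin{lemma}
\label{lem:monotone}
Let $P$ be a set of entries of $F\in\cF_\lambda$. Give each cell $(i,j)$ a real weight of the form $p_i+q_j$. Suppose that among the empty cells, a cell with a larger symbol always has a strictly larger weight. Then $P$ is a teaching set for $F$.
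\end{lemma}

\begin{proof}
Let $F'$ be a completion of $P$, and fix a symbol $s$. Let $U$ and $U'$ be the sets of empty cells in which $F$ and $F'$, respectively, have a symbol that is at least $s$. These sets have equally many cells in each row and in each column, so they have the same size and the same total weight. Every cell of $U\setminus U'$ is strictly heavier than every cell of $U'\setminus U$. Hence $U=U'$. As this holds for all $s$, we get $F'=F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
In this proof rows and columns are numbered from $0$ to $n-1$.

The first construction is the two-triangle set of~\cite{CvR,CDS}, with cells inflated and consecutive symbols merged. Let $g$ be a common divisor of the $\lambda_s$, let $N=n/g$, and put $\delta(i,j)=\lfloor j/g\rfloor-\lfloor i/g\rfloor$. Divide the $N$ integers in
$$D=\{-\lfloor N/2\rfloor,\ldots,\lceil N/2\rceil-1\}$$
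into consecutive intervals of lengths $\lambda_1/g,\ldots,\lambda_m/g$, from left to right. Set $F(i,j)=s$ if $\delta(i,j)$ is congruent modulo $N$ to an element of the $s$-th interval. Then $F\in\cF_\lambda$. Let $P$ consist of the entries with $\delta(i,j)\notin D$. By Lemma~\ref{lem:monotone} with the weight $\delta$, this is a teaching set, and
\begin{equation}
\label{eq:upper}
|P|=g^2\left(\binom{\lfloor N/2\rfloor+1}{2}+\binom{\lceil N/2\rceil}{2}\right)=g^2\lfloor N^2/4\rfloor .
\end{equation}

Part (i) follows from~\eqref{eq:upper} with $g=1$ and Theorem~\ref{thm:main} with $u=\lfloor n/2\rfloor$. Part (ii) follows from~\eqref{eq:upper} with $N=m$ and Theorem~\ref{thm:main} with $u=g\lfloor m/2\rfloor$.

The upper bound in (iv) is again~\eqref{eq:upper} with $g=1$. For the lower bound, it is enough to find a sum $u$ of frequencies in $[n/3,2n/3]$. If some $\lambda_s$ is at least $n/3$, take $u=\lambda_s$. Otherwise take the first partial sum $\lambda_1+\cdots+\lambda_s$ that is at least $n/3$.

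For (iii), the lower bound is Theorem~\ref{thm:main} with $A=\{1\}$. Put $r=n-\lambda_1$, so that $2r\le n$. Divide $\{-\lambda_1,\ldots,r-1\}$ into consecutive intervals of lengths $\lambda_1,\ldots,\lambda_m$, and set $F(i,j)=s$ if $j-i$ is congruent modulo $n$ to an element of the $s$-th interval. Let $Q=\{0,\ldots,2r-1\}^2$. Let $P$ consist of
\begin{itemize}
\item all entries with a symbol other than $1$, except those in $Q$ with $0\le j-i<r$;
\item all entries in $Q$ with $j-i\ge r$. Each of these has the symbol $1$.
\end{itemize}
Then
$$|P|=rn-\sum_{d=0}^{r-1}(2r-d)+\sum_{d=r}^{2r-1}(2r-d)=rn-r^2=\lambda_1(n-\lambda_1).$$
Every cell outside $Q$ lies in a row or column that misses $Q$, and $P$ contains all $r$ entries of that line whose symbol is not $1$. So every completion of $P$ agrees with $F$ outside $Q$, and we may add these entries to $P$. The cells that are still empty satisfy $-\lambda_1\le j-i<r$. Lemma~\ref{lem:monotone} with the weight $j-i$ shows that $F$ is the only completion.
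\end{proof}

\subsection{Rectangles and signs, Theorems~\ref{thm:rect} and~\ref{thm:sign}}

\paragraph*{Latin rectangles}
When $b<n$, a teaching set does not tell us which symbols an incomplete row will use. We handle this by working inside a space of polynomials of degree less than $b$, where Vandermonde determinants detect repeated symbols. As in~\cite{Bean}, we use that permanents and determinants coincide in characteristic $2$.

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
Let $P$ be a teaching set for an $a\times b$ Latin rectangle $L$. For a row $r$, let $C_r$ be the set of columns of its empty cells, let $d_r=|C_r|$, and let $H_r$ be the set of the $b-d_r$ symbols that $P$ places in it.

Fix distinct elements $z_1,\ldots,z_n$ of a field $K_0$ of characteristic $2$. For a polynomial $f$, write $\hat f=(f(z_1),\ldots,f(z_n))$. Define
$$h_r(z)=\prod_{s\in H_r}(z-z_s),\qquad w_{r,t}=\widehat{z^{t-1}h_r}\quad(1\le t\le d_r),\qquad v_t=\widehat{z^{t-1}}\quad(1\le t\le n-a).$$
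All these polynomials have degree less than $b$, since $n-a\le n-k\le b$. For any sequence of symbols $(s_c)_{c\in C_r}$ we have
\begin{equation}
\label{eq:vander}
\mathrm{per}\big(w_{r,t}(s_c)\big)_{t\le d_r,\ c\in C_r}=\prod_{c\in C_r}h_r(z_{s_c})\prod_{\substack{c,c'\in C_r\\ c<c'}}(z_{s_{c'}}-z_{s_c}).
\end{equation}
This is nonzero exactly when the symbols $s_c$ are distinct and lie outside $H_r$.

Split the rows into a set $A$ of size $a-k$ and a set $B$ of size $k$. Introduce indeterminates $\eta_{r,t}$ for $r\in A$ and $t\le d_r$, and $\xi_{r,c}$ for $r\in B$ and $c\in[b]$. Let $K$ be the field that they generate over $K_0$, and let $W=\{\hat f: f\in K[z],\ \deg f<b\}$, which has dimension $b$. Put
$$y_r=\sum_{t\le d_r}\eta_{r,t}w_{r,t}\in W\quad(r\in A),\qquad x_r=(\xi_{r,1},\ldots,\xi_{r,b})\quad(r\in B).$$
We use the following tensors in $K^b\otimes K^n$, whose coordinates are now indexed by pairs (column, symbol):
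\begin{equation}
\label{eq:recttensors}
\begin{array}{ll}
e_c\otimes y_r, & r\in A,\ c\in C_r,\\[3pt]
x_r\otimes w_{r,t}, & r\in B,\ 1\le t\le d_r,\\[3pt]
e_c\otimes v_t, & c\in[b],\ 1\le t\le n-a.
\end{array}
\end{equation}
Their number is $(ab-|P|)+b(n-a)=bn-|P|$. This is also the size of the set $E$ of pairs $(c,s)$ such that $P$ does not place $s$ in column $c$. Let $M$ be the square matrix formed by restricting the tensors to $E$. We compute the coefficient in $\det M=\mathrm{per}\,M$ of the monomial
\begin{equation}
\label{eq:monomial}
\prod_{r\in A}\prod_{t\le d_r}\eta_{r,t}\ \prod_{r\in B}\prod_{c\in C_r}\xi_{r,c}.
\end{equation}

Consider a bijection from the tensors to $E$ that contributes to this coefficient. The tensors belonging to a row $r$ are sent to a set of the form $\{(c,s_{r,c}):c\in C_r\}$. For $r\in A$ this is forced by the shape of the tensors, and for $r\in B$ it is forced by the exponents of the $\xi_{r,c}$. Writing $s_{r,c}$ in the cell $(r,c)$ therefore fills all empty cells. No column of the resulting array repeats a symbol, because the pairs are distinct and belong to $E$. The tensors $e_c\otimes v_t$ are sent to the pairs $(c,s)$ with $s$ among the $n-a$ symbols absent from column $c$.

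Now fix any filling $(s_{r,c})$ of the empty cells that leaves no repetition in a column, and add up the contributions of the bijections that produce it. The sum is a product of the following factors.
\begin{itemize}
\item A row $r\in A$ gives the coefficient of $\prod_t\eta_{r,t}$ in $\prod_{c\in C_r}y_r(s_{r,c})$, which is the permanent~\eqref{eq:vander}.
\item A row $r\in B$ gives the same permanent, as we sum over all ways of matching its $d_r$ tensors to its $d_r$ pairs.
\item A column $c$ gives the permanent of $(v_t(s))$, where $s$ runs over the symbols absent from it. This is a nonzero Vandermonde determinant.
\end{itemize}
Hence the filling has a nonzero contribution if and only if no row repeats a symbol either, that is, if and only if it completes $P$ to a Latin rectangle. Exactly one filling does so. Thus the coefficient of~\eqref{eq:monomial} is nonzero, and the tensors~\eqref{eq:recttensors} are linearly independent.

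There are $k$ vectors $x_r$, and there are $(a-k)+(n-a)=n-k$ vectors $y_r$ and $v_t$, all in $W$. Lemma~\ref{lem:dim} gives $bn-|P|\le bn-k(n-k)$. Finally, if $a,b\ge n/2$, then $k=\lfloor n/2\rfloor$ is admissible.
\end{proof}

\begin{remark}
An $a\times n$ Latin rectangle on $n$ symbols with $a<n$ is equivalent to a frequency square of type $(1,\ldots,1,n-a)$. The cell $(c,s)$ records the row in which column $c$ contains $s$, or records that there is no such row. So Theorem~\ref{thm:main} gives a second proof of Corollary~\ref{cor:half}, which remains valid if we may also give hints of the form ``$s$ does not appear in column $c$''. With both kinds of hints allowed, Theorem~\ref{thm:exact} shows that the least number needed is exactly $\lfloor n^2/4\rfloor$ for $a\ge n/2$, and exactly $a(n-a)$ for $a\le n/2$.
\end{remark}

\paragraph*{Signed counts of completions}
For Latin squares, the component $\Delta$ in~\eqref{eq:component} is a multiple of a single monomial, and it remains to identify the signs.

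\begin{proof}[Proof of Theorem~\ref{thm:sign}]
We may assume that $P$ has a completion $F$. Form the matrix $M$ as in the proof of Theorem~\ref{thm:main}, with $\lambda=(1,\ldots,1)$ and $A=[n]\setminus B$. The derivation of~\eqref{eq:component} did not use uniqueness of the completion. Since $|P|<|B|(n-|B|)$, Lemma~\ref{lem:dim} gives $\det M=0$, and so $\Delta=0$. Each completion $L$ contributes one term to $\Delta$, and all these terms have the same monomial.

Label the tensor $e_i\otimes y_{s,1}$ by $(i,s)$, and the tensor $x_{s,1}\otimes e_j$ by $(j,s)$. The bijection belonging to $L$ is a restriction of the permutation $\varphi_L$ of $[n]^2$ defined as follows: whenever $L(i,j)=s$, it sends $(i,s)$ to $(i,j)$ if $s\in A$, and sends $(j,s)$ to $(i,j)$ if $s\in B$. The part of $\varphi_L$ outside this restriction is determined by $P$. So the sign of the term is $\mathrm{sgn}(\varphi_L)$, up to a factor independent of $L$.

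Write $\varphi_L=\alpha\circ\beta$. Here $\beta$ fixes the labels with $s\in A$ and sends $(j,s)$ to $(i,s)$ for $s\in B$, while $\alpha$ sends $(i,s)$ to $(i,j)$ for every $s$; in both cases $L(i,j)=s$. Then $\mathrm{sgn}(\alpha)=\varepsilon(L)$ and $\mathrm{sgn}(\beta)=\prod_{s\in B}\sigma_s(L)$. This proves~\eqref{eq:sign}.

Now let $P$ be completable with $|P|<\lfloor n^2/4\rfloor$, so that $n\ge2$. Identity~\eqref{eq:sign} holds whenever $|B|\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$, and it shows that the number of completions is even. Suppose that there are exactly two. Let $R$ and $S$ be the sets of rows and of symbols whose signs differ between them. By~\eqref{eq:sign}, and by the same identity with the roles of rows and symbols interchanged, both
$$|R|+|S\cap B|\qquad\mbox{and}\qquad |S|+|R\cap B|$$
are odd for every such $B$. Exchanging one element of $B$ for one outside it shows that each of $R$ and $S$ is either empty or equal to $[n]$. They are not both empty, so by symmetry we may take $S=[n]$. Then $|R|+|B|$ is odd for both permitted sizes of $B$, which forces $n$ to be even. Hence $|R|$ is even and $n/2$ is odd, that is, $n\equiv2\pmod4$.
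\end{proof}

\section{Concluding Remarks}

Theorem~\ref{thm:exact} does not give the exact value for every type. For example, when $\lambda=(3,3,2)$ our results show that $\TD_{\min}(\cF_\lambda)$ is $15$ or $16$, and we do not know which. Nor is Theorem~\ref{thm:rect} known to be sharp throughout its range. For $n/2\times n$ rectangles, our lower bound $n^2/4$ compares with the upper bound $(5/16+o(1))n^2$ from~\cite{MvR}.

Two questions about Latin squares are also left open. The first is whether Corollary~\ref{cor:half} still holds when $P$ may have entries outside $R$. A positive answer would mean that fewer than $\lfloor n^2/4\rfloor$ entries always leave more than half of the rows undetermined. The second is the conjecture, discussed by Bate and van Rees~\cite{BvR}, that the cyclic square is essentially the only Latin square with a critical set of size $\lfloor n^2/4\rfloor$.

\end{document}
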